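\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{lemA}{Lemma A}
\newtheorem*{lemB}{Lemma B}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\def\FF{\mathbb F}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\DD{\mathbb D}
\def\cP{\mathcal P}
\def\cM{\mathcal M}
\def\cT{\mathcal T}
\def\cS{\mathcal S}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cR{\mathcal R}
\def\cC{\mathcal C}
\def\cN{\mathcal N}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Central Limit Theorem for digital nets and sequences without a random shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D(\cP,Y)$ be the local discrepancy of a digital $(t,m,s)$-net $\cP$ over $\FF_b$, with $Y$ uniform in $[0,1)^s$. Levin proved its asymptotic normality after a random digital shift of $\cP$, for $b=2$ and $t\le\frac1{10}\log_2m$. We show that no shift is needed if $s\ge4$: for every such net, the distribution function of $D(\cP,Y)/\|D(\cP,\cdot)\|_2$ is within $O((b^{2t}/m)^{1/5})$ of the standard normal one. With a random shift the same bound holds for all $s\ge2$. In both settings all moments converge when $b^{2t}=o(m)$. Neither of the conditions $s\ge4$ and $b^{2t}=o(m)$ can be relaxed. We also prove the Central Limit Theorem for the first $N$ points of any digital $(t,s)$-sequence with $s\ge4$, as $N\to\infty$ through all integers.
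\end{abstract}

\section{Introduction}

For a set $\cP=(x_n)_{n=0}^{N-1}$ in the $s$-dimensional unit cube and $Y=(y_1,\dots,y_s)$, put
$$
D(\cP,Y)=\#\{n:\ x_n\in[0,y_1)\times\dots\times[0,y_s)\}-Ny_1\cdots y_s .
$$
Let $b$ be a prime power. We identify the digits $0,\dots,b-1$ with the elements of $\FF_b$ by a fixed bijection preserving $0$. Points are treated as arrays of digits, and $\oplus$ denotes digitwise addition in $\FF_b$. Throughout, $T$ and $Y$ are independent and uniformly distributed in $[0,1)^s$. The $L_p$ discrepancy and its mean over digital shifts are
$$
D_p(\cP)=\big(\EE|D(\cP,Y)|^p\big)^{1/p},\qquad
\cM_p(\cP)=\big(\EE|D(\cP\oplus T,Y)|^p\big)^{1/p}.
$$

\begin{definition}
Let $C^{(i)}_{j,\mu},z_{i,j}\in\FF_b$. For $n=\sum_{\mu\ge0}e_\mu(n)b^\mu$, let $x_n$ be the point whose $i$th coordinate has $j$th digit $z_{i,j}+\sum_\mu C^{(i)}_{j,\mu}e_\mu(n)$. The set $(x_n)_{n<b^m}$ is a \emph{digital $(t,m,s)$-net}, $0\le t\le m$, if the following holds whenever $a_1+\dots+a_s=m-t$: each choice of the first $a_i$ digits of the $i$th coordinate, $i=1,\dots,s$, is realized by exactly $b^t$ of its points. If this is so for all $m\ge t$, then $(x_n)_{n\ge0}$ is a \emph{digital $(t,s)$-sequence}.
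\end{definition}

Here $(z_{i,j})$ is an arbitrary deterministic shift, and it may be zero. The sequences of Sobol', Faure and Niederreiter are examples (see \cite{DiPi,Ni}).

For dyadic nets with bounded $t$, Skriganov \cite{Skr2} showed that $\cM_p(\cP)\asymp m^{(s-1)/2}$ for all $p>0$. Levin \cite{Le1} then found the limit law: for dyadic digital nets with $s\ge2$ and $t\le\frac1{10}\log_2m$, the variable $D(\cP\oplus T,Y)/\cM_2(\cP)$ converges weakly to $\cN(0,1)$. For bounded $t$ he also proved convergence of moments. In the same paper he announced an extension to other bases, and a version without $T$ for digital sequences of order~$2$.

For Hammersley's point set in pairwise coprime bases, Levin \cite{Le2} obtained a Central Limit Theorem (CLT) without a shift in dimension at least $4$, using linear forms in $p$-adic logarithms. For a fixed digital net, the difficulty is that the contributions of different vectors of the dual net are correlated. This is usually dealt with by an extra hypothesis on the dual net, such as large Hamming weight \cite{ChSk,Skr1} or order $2$ \cite{Ma,KNP}. We need no such hypothesis.

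Let $\Phi$ be the standard normal distribution function, and put
$$
\Delta(W)=\sup_w|\PP(W<w)-\Phi(w)|,\qquad \chi_p=\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty|u|^pe^{-u^2/2}\,du .
$$

\begin{theorem}\label{T1}
Let $\cP$ be a digital $(t,m,s)$-net over $\FF_b$, $m\ge1$. With a constant $C$ depending only on $b$ and $s$,
\begin{align*}
\Delta\Big(\frac{D(\cP,Y)}{D_2(\cP)}\Big)&\le C\Big(\frac{b^{2t}}m\Big)^{1/5}\qquad\text{for } s\ge4,\\
\Delta\Big(\frac{D(\cP\oplus T,Y)}{\cM_2(\cP)}\Big)&\le C\Big(\frac{b^{2t}}m\Big)^{1/5}\qquad\text{for } s\ge2 .
\end{align*}
\end{theorem}

\begin{theorem}\label{T2}
Let $\cP_m$ be digital $(t_m,m,s)$-nets over $\FF_b$ with $b^{2t_m}=o(m)$, and let $p>0$. Then, as $m\to\infty$,
$$
\frac{D_p(\cP_m)}{\cM_2(\cP_m)}\to\chi_p^{1/p}\quad\text{for } s\ge4,\qquad
\frac{\cM_p(\cP_m)}{\cM_2(\cP_m)}\to\chi_p^{1/p}\quad\text{for } s\ge2 .
$$
\end{theorem}

\begin{theorem}\label{T3}
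Let $\cP^{(N)}$ consist of the first $N\ge2$ points of a digital $(t,s)$-sequence over $\FF_b$, $s\ge4$. Then
$$
\Delta\Big(\frac{D(\cP^{(N)},Y)}{D_2(\cP^{(N)})}\Big)\le \frac{C(b,s,t)}{(\log N)^{1/7}},
\qquad
\lim_{N\to\infty}\frac{D_p(\cP^{(N)})}{\cM_2(\cP^{(N)})}=\chi_p^{1/p}\quad (p>0).
$$
\end{theorem}

The ranges of $s$ and $t$ in which Theorem~\ref{T1} gives the CLT are best possible.

\begin{theorem}\label{T4}
Let $b=2$.

{\rm(i)} For $s=2$ and $s=3$ there are digital $(0,m,s)$-nets $\cP_m$ such that no subsequence of $D(\cP_m,Y)/D_2(\cP_m)$ converges weakly to $\cN(0,1)$.

{\rm(ii)} Let $s\ge2$ and $c>0$. For all large $m$ there are digital $(t_m,m,s)$-nets $\cP_m$ with $2^{2t_m}\le cm$ such that no subsequence of $D(\cP_m\oplus T,Y)/\cM_2(\cP_m)$ converges weakly to $\cN(0,1)$. If $s\ge4$, the same is true of $D(\cP_m,Y)/D_2(\cP_m)$.
\end{theorem}

In \cite[Theorem 1]{Le1} the shift $T$ is cut to $m$ digits. This affects only points that share their first $m$ digits with $Y$ in some coordinate, so it changes the discrepancy by at most $sb^t$. Since $\cM_2(\cP)\gg m^{1/2}$ (Lemma~\ref{L1}), our results hold for such shifts too. We do not claim that the exponents $1/5$ and $1/7$, or the range of $s$ in Theorem~\ref{T3}, are optimal.

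As in \cite{Le1}, we use a martingale CLT and estimate fourth moments. As in the theory of lacunary series \cite{SZ,Ga}, these estimates amount to counting solutions of $l_1-l_2=l_3-l_4$ in the spectrum. The solutions that a random shift would remove give rise to dual vectors with a long and almost empty run of digits. We show that the net property alone makes such vectors rare.

The paper is arranged as follows. In \S2 we expand the discrepancy in a Walsh series, and \S3 contains the counting lemmas. Moments are estimated in \S4. The four theorems are deduced in \S5.

\section{A Walsh formula for the discrepancy}

Let $s,m\ge2$. We treat two kinds of sets together. Either $\cP$ is a digital $(t,m,s)$-net and $N=b^m$, or $\cP$ consists of the first $N$ points of a digital $(t,s)$-sequence and $b^m\le N<b^{m+1}$. Unless stated otherwise, $C$ and the constants in $\ll$ and $O(\cdot)$ depend only on $b$, $s$ and the exponent $p$.

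Let $K$ be the space of finitely supported arrays $k=(k_{i,j})_{1\le i\le s,\,j\ge1}$ over $\FF_b$. The \emph{length} $\rho_i(k)$ of the row $k_i$ is the position of its last nonzero digit, and is $0$ if $k_i=0$. For $U\in\mathbb Z^s$ let $|U|=\sum|U_i|$. Inequalities and the maximum $\vee$ of vectors are understood coordinatewise. Put
\begin{gather*}
\rho(k)=(\rho_1(k),\dots,\rho_s(k)),\qquad |k|=|\rho(k)|,\qquad \dist(k,k')=|\rho(k)-\rho(k')|,\\
V_U=\{k\in K:\rho(k)\le U\}\quad(U\ge0).
\end{gather*}
Fix a nontrivial additive character $\psi$ of $\FF_b$, and let
\begin{gather*}
w_k(x)=\psi\Big(\sum_{i,j}k_{i,j}x_{i,j}\Big),\qquad S(k)=\sum_{x\in\cP}w_k(x),\\
Q_n=\Big\{k\in K:\ \sum_{i,j}k_{i,j}C^{(i)}_{j,\mu}=0\ \text{ for } 0\le\mu<n\Big\}.
\end{gather*}

\begin{lemA}[\cite{NP}, {\cite[Chapter 7]{DiPi}}]
If the first $b^n$ points form a digital $(t,n,s)$-net, then $|k|>n-t$ for every nonzero $k\in Q_n$.
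\end{lemA}

Let $\|x\|$ be the distance from $x$ to the nearest integer. Put $\theta_m=1$, and define
$$
\begin{array}{lllll}
\text{for a net:}&\kappa=s-1,&Q=Q_m,&\nu(k)=m,&\theta_n=0;\\[2pt]
\text{for a sequence:}&\kappa=s,&Q=K,&\nu(k)=\max\{n\le m:k\in Q_n\},&\theta_n=\|N/b^{n+1}\|,
\end{array}
$$
where $0\le n<m$ in the last column. Let $Q^*=Q\setminus\{0\}$ and
$$
\Theta=\sum_{n=0}^m\theta_n^2(n+1)^{s-1}\ge m^{s-1},\qquad \Theta'=\sum_{n=0}^m\theta_n^2(n+1)^{s-2}\ge m^{s-2}.
$$
Clearly $\nu(k-k')\ge\min(\nu(k),\nu(k'))$. If $k\notin Q_n$, then the sum of $w_k$ over the points with indices in any block $[jb^n,(j+1)b^n)$ vanishes. Hence $S(k)=0$ outside $Q$, and $|S(k)|\le\theta_{\nu(k)}b^{\nu(k)+1}$ on $Q$. Together with Lemma A this gives, for $k\in Q^*$,
\begin{equation}\label{e1}
\delta(k):=|k|-\nu(k)+t\ge1,\qquad \omega(k):=b^{-|k|}|S(k)|\ll\theta_{\nu(k)}b^{t-\delta(k)} .
\end{equation}
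In particular,
\begin{equation}\label{e2}
|k-k'|>\nu(k-k')-t\ge\min(|k|,|k'|)-r\qquad\text{if } k\ne k',\ \ \delta(k),\delta(k')\le r .
\end{equation}

For $\tau=(k,l)\in Q^*\times K$ put
$$
A(\tau)=\rho(k)\vee\rho(l),\qquad \delta(\tau)=|A(\tau)|-\nu(k)+t .
$$
We call $\tau$ a \emph{term} if, for each $i$, the row $l_i-k_i$ vanishes outside the position $A_i(\tau)$. We always write $\tau'=(k',l')$, $\tau^1=(k^1,l^1)$, and so on.

\begin{lemma}\label{L1}
For every $T$, the function $D(\cP\oplus T,\cdot)$ has the Walsh expansion
\begin{equation}\label{e3}
\sum_\tau c_\tau w_k(T)\overline{w_l(Y)},\qquad
|c_\tau|\ll\omega(k)b^{|k|-|A(\tau)|}\ll\theta_{\nu(k)}b^{t-\delta(\tau)},
\end{equation}
where $\tau$ runs over the terms and $c_{-\tau}=\overline{c_\tau}$. The number $\sigma=\cM_2(\cP)$ satisfies
\begin{equation}\label{e4}
\sigma^2=\sum_\tau|c_\tau|^2\asymp\sum_{k\in Q^*}\omega(k)^2\asymp\sum_Ub^{-2|U|}\sum_{k\in V_U\setminus\{0\}}|S(k)|^2\gg\Theta .
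\end{equation}
\end{lemma}

\begin{proof}
We begin with a computation that goes back to Fine \cite{Fi}. Let $k$ be a single row of length $a$, and let $J_k(y)=\int_0^y\overline{w_k}$. If $a\ge1$, the integral of $w_k$ over each $b$-adic interval of length $b^{1-a}$ is zero. Hence
$$
J_k(y)=\overline{w_k(y)}\sum_{j\ge\max(a,1)}b^{-j}f_j(y),
$$
where $f_j$ depends only on the $j$th digit of $y$ and $|f_j|\le b$. (For $j>a$ it is the digit itself.) Also $\|J_k\|_2\asymp b^{-a}$, because on each $b$-adic interval of length $b^{-a}$ the function $J_k$ is affine with slope of modulus $1$.

Expand each $f_j$ in characters and multiply over the rows. For $k\in K$ we get $\prod_iJ_{k_i}(y_i)=\sum_l\gamma(k,l)\overline{w_l(Y)}$, where $l$ is related to $k$ as in the definition of a term, and $|\gamma(k,l)|\ll b^{-|\rho(k)\vee\rho(l)|}$. For fixed $l$, the numbers $\gamma(k,l)$ are absolutely summable. They are the Walsh coefficients of $x\mapsto\int_{Y>x}w_l(Y)\,dY$, which is a continuous function of the digits of $x$. So this function equals its Walsh series everywhere. Summing over $x\in\cP\oplus T$ and removing $k=0$, we obtain \eqref{e3} with $c_\tau=S(k)\gamma(k,l)$.

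The first three relations in \eqref{e4} follow from Parseval's identity, the estimate of $\|J_k\|_2$, and summation over $U\ge\rho(k)$. Finally, the summand with index $U$ is the variance of the number of points of $\cP$ in a random elementary box with sides $b^{-U_i}$. This number is an integer with mean $Nb^{-|U|}$, so its variance is at least $\|Nb^{-|U|}\|^2$. Summing over $1\le|U|\le m$ and $|U|=m+2$ gives the lower bound.
\end{proof}

\section{Auxiliary counting lemmas}

For $r\ge1$, let $\cT_r$ and $\cT_{\le r}$ be the sets of terms with $\delta(\tau)=r$ and $\delta(\tau)\le r$. We write $X\lesssim X'$ if $X\le Cr^CX'$. Such factors will be absorbed by exponential decay in $r$.

The \emph{weight} of a set of terms is $\sum|c_\tau|$. The weight of a set of pairs is $\sum|c_\tau c_{\tau'}|$, and similarly for quadruples. Cubes in $\mathbb R^s$ are axis-parallel and have side at least $1$. A term $\tau$, or a pair $(\tau,\tau')$, \emph{lies in} a cube if $\rho(k)$ does.

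A term is determined, up to $O(1)$ choices, by $A(\tau)$ and either one of $k$, $l$. For $\tau\in\cT_{\le r}$ we have
$$
\delta(k)\le r,\qquad |A(\tau)-\rho(k)|\le r,\qquad |A(\tau)|\le\nu(k)+r\le m+r .
$$
Thus each $k$ occurs in $\lesssim1$ terms of $\cT_{\le r}$. Next,
\begin{equation}\label{e5}
\#\{k\in Q\cap V_U:\ \nu(k)\ge|U|+t-r\}\le b^r .
\end{equation}
Indeed, by \eqref{e1} these vectors are pairwise incongruent modulo $V_{U'}$, for any $U'\le U$ with $|U'|=\max(|U|-r,0)$. From \eqref{e3}--\eqref{e5} we get:
\begin{gather}
\text{the terms of $\cT_{\le r}$ with prescribed $\rho(k)$ have weight $\lesssim b^t$;}\label{e6}\\
\text{all pairs of terms with $k=k'$ together have weight $\ll\sigma^2$.}\label{e7}
\end{gather}

For real $g$ with $1\le g\le\rho_i(k)$, the \emph{$g$-head} of $k_i$ is the row obtained from $k_i$ by replacing the digits in positions $\le\rho_i(k)-g$ with zeros.

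\begin{lemma}\label{L2}
{\rm(i)} Fix $i$, $g$ and a cube $\cC$ of side $R$. There are $O((1+R/g)^{\kappa-1})$ vectors $k\in Q^*$ with $\delta(k)\le g/2$, $\rho(k)\in\cC$ and a prescribed $g$-head of $k_i$. If $\nu(k)$ is also prescribed, the exponent $\kappa-1$ may be replaced by $s-2$.

{\rm(ii)} There are $O(1)$ vectors $k\in Q^*$ with $\max_j\rho_j(k)\ge2\delta(k)$ and a prescribed longest row.
\end{lemma}

\begin{proof}
Let $k\ne k'$ be as in (i). Their heads cancel, so by \eqref{e2}
$$
\min(|k|,|k'|)-g/2<|k-k'|\le|\rho(k)\vee\rho(k')|-g\le\min(|k|,|k'|)+\dist(k,k')-g .
$$
Thus $\dist(k,k')>g/2$. All the points $\rho(k)$ have the same $i$th coordinate. If $\nu(k)$ is prescribed, as it always is for a net, then $|k|$ lies in an interval of length $g/2$. Counting separated points gives (i). For (ii), take $g=R=\max_j\rho_j(k)$.
\end{proof}

\begin{lemma}\label{L3}
Fix $i$, $a$ and a cube of side $R$. Consider the terms of $\cT_r$ that lie in this cube and have $\rho_i(k)=a$.

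{\rm(i)} Their number is $\lesssim b^rR^{\kappa-1}$.

{\rm(ii)} If $g\ge2r$, the number of those with $\rho_i(l)\le a-g$ is $\lesssim(1+R/g)^{\kappa-1}$.

\noindent If $\nu(k)$ is prescribed, the exponent $\kappa-1$ may be replaced by $s-2$.
\end{lemma}

\begin{proof}
For (i), count the possible $\rho(k)$ and use \eqref{e5}. In (ii), the row $l_i$ is $k_i$ with its last nonzero digit deleted. So the $g$-head of $k_i$ has just one nonzero digit, at position $a$, and Lemma~\ref{L2} applies.
\end{proof}

Taking $\nu(k)=n$ and the cube $[0,n+r]^s$ in (i), and summing over $a$, $n$ and $r$, we find that $\sigma^2\ll b^{2t}\Theta$.

Let $H\in\{1,2,4,\dots\}$. A pair of terms has \emph{type $(r,H)$} if
$$
k\ne k',\qquad \max(\delta(\tau),\delta(\tau'))=r,\qquad H\le\dist(k,k')+r<2H .
$$

\begin{lemma}\label{L4}
{\rm(i)} If $k,k'\in Q^*$, $\delta(k),\delta(k')\le r$ and $u=k-k'\ne0$, then
$$
\dist(u,k)\le2\dist(k,k')+r,\qquad \delta(u)\le\dist(k,k')+r .
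$$

{\rm(ii)} The pairs of type $(r,H)$ with prescribed $u=k-k'$ have weight $\lesssim b^{2t-r}$.
\end{lemma}

\begin{proof}
Let $U=\rho(k)\vee\rho(k')$. Then $\rho(u)\le U$ and $|U|\le\min(|k|,|k'|)+\dist(k,k')$. By \eqref{e2}, both $|U-\rho(u)|$ and $\delta(u)$ are at most $\dist(k,k')+r$. This gives (i).

In (ii), both $\rho(k)$ and $\rho(k')$ are within $4H$ of $\rho(u)$. We claim that $(\rho(k),\rho(k'))$ takes $\lesssim1$ values. This is clear if $H\le16r$, so let $H>16r$. Suppose that $u=k-k'=\tilde k-\tilde k'$ are two different representations with $\dist(k,\tilde k),\dist(k',\tilde k')\le H/8$. Applying (i) to both sides of $k-\tilde k=k'-\tilde k'$, we get $\dist(k,k')\le H/2+2r<H-r$, which contradicts the type. Hence there are only $O(1)$ representations, and the claim follows.

Now fix $\rho(k)$ and $\rho(k')$, and suppose by symmetry that $\delta(\tau')=r$. The possible $\tau$ have weight $\lesssim b^t$ by \eqref{e6}. Each of them determines $k'$, and so leaves $\lesssim1$ choices of $\tau'$, with $|c_{\tau'}|\ll b^{t-r}$.
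\end{proof}

To bound the weight of a set of pairs of type $(r,H)$, it is therefore enough to count the differences $u=k-k'$. We shall use the following facts about them:
\begin{equation}\label{e8}
\begin{gathered}
\delta(u)<2H,\qquad \dist(u,k)<4H,\qquad |A_i(\tau)-A_i(\tau')|<2H,\\
\text{$u_i$ agrees with $l_i-l_i'$ outside the positions $A_i(\tau)$ and $A_i(\tau')$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{L5}
Let $h\in K$. The pairs of terms with $k\ne k'$ and $l-l'=h$ have weight $\ll b^{2t}m^2$. For $d\ge1$, those that lie in a given cube of side $R$ and satisfy $\dist(k,k')\le d$ have weight $\ll b^{2t}(R+d)d$.
\end{lemma}

\begin{proof}
We show that, for the pairs of type $(r,H)$ in a cube of side $R$, the difference $u$ takes $\lesssim(R+H)H$ values. Both assertions then follow from Lemma~\ref{L4}(ii) on summing over $H$ and $r$. For the first one take $R=m+r$ and $H\ll m+r$, and for the second $H\le d+r$.

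Suppose that the longest row of $u$ has length at least $4H$. By \eqref{e8} there are $\lesssim RH$ possibilities for this row, and Lemma~\ref{L2}(ii) gives $\lesssim RH$ values of $u$.

Otherwise $|k|,|k'|\ll H$. If $H\le16sr$, then \eqref{e8} leaves $\lesssim1$ values of $u$. So let $H>16sr$ and $g=H/(4s)$. Since $\dist(k,k')\ge H/2$, we may suppose by symmetry that $\rho_i(k)\ge\rho_i(k')+2g$ for some $i$. Then $\rho_i(l')\le\rho_i(k)-g$. As $k=h+l'+(k-l)$, the $g$-head of $k_i$ is determined by $\rho_i(k)$, $A_i(\tau)$ and one digit. By Lemma~\ref{L2}(i) there are $\lesssim H$ choices of $k$, and hence of $\tau$.

Each $\tau$ determines $l'$. If all rows of $k'$ are shorter than $2r$, there are $\lesssim1$ choices of $A(\tau')$, and hence of $k'$. If not, the longest row of $k'$ is a row of $l'$ changed in at most one of $O(H)$ positions, and Lemma~\ref{L2}(ii) gives $O(H)$ choices of $k'$. In all we get $\lesssim H^2$ values of $u$.
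\end{proof}

With $h=0$, Lemma~\ref{L5} shows that the series \eqref{e3} converges unconditionally in $L_2$ for each $T$, and that
\begin{equation}\label{e9}
D_2(\cP)^2=\sigma^2+O(b^{2t}m^2),\qquad\text{where}\quad \Theta\ll\sigma^2\ll b^{2t}\Theta .
\end{equation}

\begin{lemma}\label{L6}
Let $1\le r_0\ll m$, $d\ge1$ and $g\ge8(d+r_0)$. Consider the pairs of terms of $\cT_{\le r_0}$ such that
$$
k\ne k',\qquad \dist(k,k')\le d,\qquad \rho_i(l-l')\le\rho_i(k)-g\quad\text{for some } i .
$$
Those lying in a cube of side $O(g)$ have weight $\ll b^{2t}gd$. All of them together have weight $\ll b^{2t}gd\,(m/g)^\kappa$.
\end{lemma}

\begin{proof}
For a pair of type $(r,H)$ we have $H\le d+r\le g/8$. By \eqref{e8}, $\rho_i(u)>\rho_i(l-l')+g/2$. So the $(g/2)$-head of $u_i$ is supported on the positions $A_i(\tau)$, $A_i(\tau')$. In the given cube this leaves $O(gH)$ heads. Since $\delta(u)<g/4$, Lemma~\ref{L2}(i) gives $O(gH)$ values of $u$. Apply Lemma~\ref{L4}(ii), and sum over $H$ and $r$.

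For the second assertion we may assume that $g\le m+r_0$. The points $\rho(k)$ lie in $[0,m+r_0]^s$, and for a net they lie in a slab of thickness $r_0\le g$. So they are covered by $O((m/g)^\kappa)$ cubes of side $g$.
\end{proof}

From now on we distinguish three cases:
$$
\begin{array}{llll}
\text{I.}&\text{a net, } s\ge4,&D=D(\cP,Y),&\eta=b^{2t}/m;\\
\text{II.}&\text{a net, } s\ge2,&D=D(\cP\oplus T,Y),&\eta=b^{2t}/m;\\
\text{III.}&\text{a sequence, } s\ge4,&D=D(\cP,Y),&\eta=m^{-5/7}.
\end{array}
$$
We may and do assume that $\eta\le1$. In Case III the constants may depend on $t$. Define the \emph{frequency} $\lambda(\tau)$ and the \emph{level} $\ell(\tau)$ of a term by
$$
\lambda(\tau)=l,\ \ \ell(\tau)=\rho_1(l)\ \ \text{in Cases I, III};\qquad
\lambda(\tau)=(k,l),\ \ \ell(\tau)=A_1(\tau)\ \ \text{in Case II}.
$$
Put $v(R)=b^{2t}\min(R^{\kappa-1},\Theta')$ and $v=v(\infty)=b^{2t}\Theta'$. Then
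\begin{equation}\label{e10}
v\ll\eta\sigma^2\ \text{ in all cases},\qquad v\ll m^{-3/4}\sigma^2\ \text{ in Case III}.
\end{equation}
For nets this is immediate from \eqref{e4}. In Case III let $J=m^{3/4}$. Then $J^s\le m^{s-1}\le\Theta$, and so $\Theta'\le J^{s-1}+\Theta/J\le2\Theta/J$.

\begin{lemma}\label{L7}
Let $\cC$ be a cube of side $R\le\infty$. Consider the pairs with both terms in $\cC$ and with a prescribed difference $h=\lambda(\tau)-\lambda(\tau')$. In Case II require that $k=k'$. If $h=0$, prescribe also the level $\ell(\tau)=n$. These pairs have weight $\ll v(R)$.
\end{lemma}

\begin{proof}
Pairs with $k\ne k'$ occur only in Cases I and III, where $s\ge4$. By Lemma~\ref{L5} their weight is $\ll b^{2t}\min(R,m)^2\le v(R)$.

Apply Lemma~\ref{L3}(i) to the terms $(k,k)$ in two ways: with the cube $\cC$, and with $\nu(k)$ prescribed and the cube $[0,\nu(k)+r]^s$. In view of \eqref{e1}, for all $i$ and $a$ we get
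\begin{equation}\label{e11}
\sum_{\rho(k)\in\cC,\ \rho_i(k)=a}\omega(k)^2\ll v(R).
\end{equation}

Let $k=k'$ and $h\ne0$. Choose $i$ with $a:=\rho_i(l-l')\ge1$; these numbers depend only on $h$. One of $A_i(\tau)$, $A_i(\tau')$ equals $a$. So $\rho_i(k)\le a$, and by \eqref{e3} the pairs with a given $k$ have weight $\ll\omega(k)^2b^{\rho_i(k)-a}$. Now use \eqref{e11}. The same argument, with $i=1$ and $a=n$, settles $h=0$ in Case II.

It remains to estimate $\sum|c_\tau|^2$ over the terms in $\cC$ with $\rho_1(l)=n$, in Cases I and III. For $\tau\in\cT_r$ write $\rho_1(k)=n+g$, where $g\ge-r$. Use Lemma~\ref{L3}(i) for $g<2r$ and Lemma~\ref{L3}(ii) for $g\ge2r$, in the same two ways as above. In a cube of side $R'$ the number $g$ takes at most $R'+1$ values, so $\sum_{g\ge2r}(1+R'/g)^e\ll R'^{\,e}$ for $e\ge2$. Both exponents $\kappa-1$ and $s-2$ are at least $2$. Hence $\cT_r$ contributes $\lesssim b^{-r}v(R)$.
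\end{proof}

\begin{lemma}\label{L8}
Let $\cP$ be a net and $p\ge2$. Put $q(U)=\#(Q^*\cap V_U)$ and $\beta_p(U)=b^{m-|U|}q(U)^{1-1/p}$. Then $\beta_p(U)\le b^{t-r/p}$ if $|U|=m-t+r$, $r\ge1$, and $\sum_U\beta_p(U)^2\ll\sigma^2$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{e5}. For $p=2$ the second is contained in \eqref{e4}. Suppose that $Q\cap V_U$ has dimension $n\ge1$, and choose $U'\le U$ with $|U'|=|U|-n+1$. Then $q(U')\ge1$, and so $\beta_p(U)\le b^{1-n/p}\beta_2(U')$. Each pair $(U',n)$ comes from at most $n^s$ vectors $U$. Summation over $U'$ and $n$ ends the proof.
\end{proof}

\section{Estimates of fourth and higher moments}

Fix $p\ge2$ and let $r_0=\lceil ps\log_bm\rceil$. Let $F$ be the part of the expansion of $D$ formed by the terms of $\cT_{\le r_0}$. Let $\cS$ be the set of pairs of such terms with $\ell(\tau)=\ell(\tau')$. For $\cS'\subseteq\cS$ put
$$
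\cE(\cS')=\sum_{h\ne0}\Big(\sum_{(\tau,\tau')\in\cS',\ \lambda(\tau)-\lambda(\tau')=h}|c_\tau c_{\tau'}|\Big)^2 .
$$
This is the weight of the quadruples with $(\tau^1,\tau^2),(\tau^3,\tau^4)\in\cS'$ and
\begin{equation}\label{e12}
\lambda(\tau^1)-\lambda(\tau^2)=\lambda(\tau^3)-\lambda(\tau^4)\ne0 .
\end{equation}
By Minkowski's inequality, $\cE^{1/2}$ is subadditive.

\begin{lemma}\label{L9}
In each of the three cases, $\cE(\cS)\ll\eta\sigma^4$.
\end{lemma}

\begin{proof}
For the set of pairs with $k=k'$ we have $\cE\ll\sigma^2v\ll\eta\sigma^4$, by \eqref{e7}, Lemma~\ref{L7} and \eqref{e10}. In the rest of the proof we consider only the pairs of $\cS$ with $k\ne k'$. Write $d_{ij}=\dist(k^i,k^j)$.

\medskip
First let $s=2$, so that we are in Case II. For a quadruple \eqref{e12} put $r=\max_j\delta(\tau^j)$ and $U^j=A(\tau^j)$. Equality of levels gives $d_{12},d_{34}\le3r$. Since $k^1-k^2=k^3-k^4\ne0$, Lemma~\ref{L4}(i) shows that the $U^j$ are within $O(r)$ of one another.

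Any three of the $k^j$ determine the fourth. So for fixed $U^1,\dots,U^4$ there are $\ll\prod q(U^j)^{3/4}$ quadruples, and their weight is $\ll\prod\beta_4(U^j)$. By Lemma~\ref{L8}, one factor is at most $b^{t-r/4}$ and another is at most $b^t$. The product of the remaining two is at most the sum of their squares. Hence the total weight is
$$
\ll\sum_rr^Cb^{2t-r/4}\sum_U\beta_4(U)^2\ll b^{2t}\sigma^2\ll\eta\sigma^4 .
$$

Now let $s\ge3$. Put $\varepsilon=1/(64s)$ and $d_0=r_0/\varepsilon$. Assign to each pair the least $d\in\{d_0,2d_0,4d_0,\dots\}$ with $\dist(k,k')\le d$. Only values $d\ll m$ occur. For each $d$, tile $\mathbb R^s$ by half-open cells of side $\varepsilon d/s$. Colour the cells periodically with $O(1)$ colours, so that different cells of the same colour are more than $d/\varepsilon+2d$ apart.

Let $\cS'$ be the set of pairs with a given $d$ and given colours of $\rho(k)$ and $\rho(k')$. A quadruple counted by $\cE(\cS')$ is called \emph{far} if $d_{13}>d/\varepsilon$. Otherwise the colouring forces $d_{13},d_{24}\le\varepsilon d$, and we call it \emph{near}.

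\medskip
\emph{Far quadruples.} In Case II there are none, because $k^1-k^2=k^3-k^4\ne0$ gives $d_{13}\le6d$ by Lemma~\ref{L4}(i). In Cases I and III, let $R<d_{13}\le2R$ with $R=2^jd/\varepsilon$, $j\ge0$. By symmetry we may suppose that $\rho_i(k^1)\ge\rho_i(k^3)+R/s$ for some $i$. Then
$$
\rho_i(l^1-l^2)=\rho_i(l^3-l^4)\le\rho_i(k^3)+d+r_0\le\rho_i(k^1)-R/(2s).
$$
By Lemma~\ref{L6}, the possible pairs $(\tau^1,\tau^2)$ have weight $\ll b^{2t}Rd(m/R)^\kappa$. For each of them, the possible $(\tau^3,\tau^4)$ have weight $\ll b^{2t}Rd$ by Lemma~\ref{L5}. As $\kappa\ge3$, the sum over $R$ is $\ll b^{4t}m^\kappa d$.

\medskip
\emph{Near quadruples with $d>d_0$.} Here $d_{12}>d/2$, and by symmetry we may suppose that $\rho_i(k^1)\ge\rho_i(k^2)+d/(2s)$ for some $i$. Rewrite \eqref{e12} as
$$
\lambda(\tau^1)-\lambda(\tau^3)=\lambda(\tau^2)-\lambda(\tau^4).
$$
In Case II we must have $k^1=k^3$ and $k^2=k^4$, since otherwise Lemma~\ref{L4}(i) would give $d_{12}\le6\varepsilon d$. In all cases $\ell(\tau^2)=\ell(\tau^1)$. So, by Lemma~\ref{L7}, for given $(\tau^1,\tau^3)$ the possible $(\tau^2,\tau^4)$ have weight $\ll v(d)$.

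By \eqref{e7}, the quadruples with $k^1=k^3$ contribute $\ll\sigma^2v(d)$. If $k^1\ne k^3$, we use the inequality
$$
\rho_i(l^1-l^3)=\rho_i(l^2-l^4)\le\rho_i(k^2)+2\varepsilon d\le\rho_i(k^1)-d/(4s).
$$
Since $d/(4s)\ge8(\varepsilon d+r_0)$, Lemma~\ref{L6} shows that such pairs $(\tau^1,\tau^3)$ have weight $\ll b^{2t}d^2(m/d)^\kappa$. Multiplying by $v(d)\le b^{2t}d^{\kappa-1}$, we again get $\ll b^{4t}m^\kappa d$.

\medskip
\emph{Near quadruples with $d=d_0$.} All four terms lie in a cube of side $O(r_0)$. We use $2|c_{\tau^1}c_{\tau^4}|\le|c_{\tau^1}|^2+|c_{\tau^4}|^2$. Given $\tau^1$, each of $\tau^2$, $\tau^3$ ranges over a set of weight $\ll b^tr_0^C$, by \eqref{e6}. These three terms determine $l^4$ and leave $\ll r_0^C$ choices of $\tau^4$. The same holds with $\tau^1$ and $\tau^4$ interchanged. So the contribution is $\ll\sigma^2b^{2t}r_0^C$.

\medskip
Summing the square roots over the colours and over $d$, we obtain
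$$
\cE(\cS)^{1/2}\ll\sigma v^{1/2}+\sigma b^tr_0^C+\sigma\sum_dv(d)^{1/2}+b^{2t}m^{(\kappa+1)/2},
$$
where the last summand is absent in Case II. For a net with $s\ge3$, the sum over $d$ is bounded by a geometric progression, and the first three summands are $\ll\sigma b^tm^{(s-2)/2}\ll\eta^{1/2}\sigma^2$. In Case I the last one is $b^{2t}m^{s/2}\le v\ll\eta\sigma^2$. In Case III, \eqref{e10} bounds the right side by $O(\sigma^2m^{-3/8}\log m)$, which is $\ll\eta^{1/2}\sigma^2$.
\end{proof}

For higher moments we use the Littlewood--Paley inequality, as Skriganov did in \cite{Skr1}. It follows from Burkholder's inequality for martingale transforms \cite{Bu}, applied in each coordinate, and Khintchine's inequality.

\begin{lemB}
Let $2\le p<\infty$ and $f\in L_2([0,1)^s)$. Let $f_L$ be the part of the Walsh series of $f$ with $\rho(l)=L$. Then
$$
\|f\|_p^2\ll\Big\|\sum_L|f_L|^2\Big\|_{p/2}\le\sum_L\|f_L\|_p^2 .
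$$
The same holds for functions of $(T,Y)$, with blocks defined by $\rho(k)\vee\rho(l)=L$.
\end{lemB}

\begin{lemma}\label{L10}
In each of the three cases, $\|D-F\|_p\ll b^t$ and $\|D\|_p\ll\sigma$.
\end{lemma}

\begin{proof}
In Case II the block with index $U$ has $O(q(U))$ coefficients, each $\ll b^{m-|U|}$. By the Hausdorff--Young inequality its $L_p$ norm is $\ll\beta_p(U)$. Lemmas B and \ref{L8} give $\|D\|_p\ll\sigma$ and
$$
\|D-F\|_p^2\ll\sum_{r>r_0}(m+r)^sb^{2t-2r/p}\ll b^{2t}.
$$

Consider Cases I and III. For $g=1,2,4,\dots$, let $D^{r,g}$ be the part of $D$ formed by the terms of $\cT_r$ with
$$
g\le\max\big(1,\max_i(\rho_i(k)-\rho_i(l))\big)<2g .
$$
For these terms $\dist(k,l)\le2sg+r$. We apply Lemma~\ref{L3}(ii) if $g\ge2r$ and Lemma~\ref{L3}(i) otherwise, and sum over $i$ and $a$. With $\nu(k)$ prescribed and the cube $[0,\nu(k)+r]^s$, this gives
$$
\sum|c_\tau|^2\lesssim b^{2t-r}\Theta g^{2-s}.
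$$
With a cube of side $O(g+r)$, it shows that $\lesssim b^rg$ terms have a prescribed $\rho(l)$. Moreover, $\lesssim g$ terms have a prescribed $l$: for $g\ge2r$ the factor $b^r$ does not arise, and for $g<2r$ there are $\lesssim1$ choices of $A(\tau)$. By the Cauchy--Schwarz inequality,
$$
\|D^{r,g}_L\|_p^2\le\|D^{r,g}_L\|_2^{4/p}\|D^{r,g}_L\|_\infty^{2-4/p}\lesssim g\,b^{r-2r/p}\sum_{\rho(l)=L}|c_\tau|^2 ,
$$
the sum being over the terms of $D^{r,g}$. Lemma B yields $\|D^{r,g}\|_p^2\lesssim b^{2t-2r/p}\Theta g^{3-s}$. Since $s\ge4$ and $\Theta\ll m^s$, summation of the norms gives $\|D-F\|_p\ll b^t$ and $\|D\|_p\ll b^t\sigma$. This settles Case III.

\medskip
In Case I we must remove the factor $b^t$. By Lemma B and \eqref{e7},
\begin{equation}\label{e13}
\|F\|_p^2\ll\sigma^2+\|\Omega\|_p,\qquad \Omega=\sum c_\tau\overline{c_{\tau'}}\,\overline{w_{l-l'}},
\end{equation}
where the sum is over the pairs from $\cT_{\le r_0}$ with $k\ne k'$ and $\rho(l)=\rho(l')$. Put
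$$
e(\tau)=|A(\tau)|-|l|=\sum_i\max(\rho_i(k)-\rho_i(l),0).
$$
For each of these pairs, $|e(\tau)-e(\tau')|=|\delta(\tau)-\delta(\tau')|\le r_0$. Let $g_0=8sr_0$. Assign to the pair the least $g\in\{g_0,2g_0,4g_0,\dots\}$ with $e(\tau)\le g$, and then the least $G\in\{32g,64g,128g,\dots\}$ with $\max_i(\rho_i(k)-\rho_i(l-l'))\le G$. Then $\dist(k,k')\le3g$, $\dist(k,l-l')\ll G$ and $G\ll m$.

Let $W$ be the largest weight of the pairs with given $(g,G)$ in a cube of side $G$. There are three possibilities.
\begin{itemize}
\item If $G>32g$, then Lemma~\ref{L6}, with $3g$ and $G/2$ in place of $d$ and $g$, gives $W\ll b^{2t}Gg$.
\item If $G=32g$ and $g>g_0$, then $e(\tau),e(\tau')\ge g/4$. So each of the two terms has a row with $\rho_i(l)\le\rho_i(k)-g/(4s)$. Lemma~\ref{L3}(ii) gives $W\ll(b^tg)^2\le b^{2t}Gg$.
\item If $G=32g$ and $g=g_0$, then $W\ll b^{2t}r_0^C$ by \eqref{e6}.
\end{itemize}
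The pairs with given $(g,G)$ have total weight $\ll(m/G)^\kappa W$, and those with a prescribed $\rho(l-l')$ have weight $\ll W$. By Lemma B again, their part of $\Omega$ has $L_p$ norm $\ll(m/G)^{\kappa/2}W$. As $\kappa=s-1\ge3$,
$$
\|\Omega\|_p\ll b^{2t}m^{\kappa/2}\Big(r_0^C+\sum_{g}\sum_Gg\,G^{-1/2}\Big)\ll b^{2t}m^{s/2}\le v\ll\sigma^2 .
$$
By \eqref{e13}, $\|F\|_p\ll\sigma$. Since $b^t\le v^{1/2}\ll\sigma$, the lemma follows.
\end{proof}

\section{Completion of the proofs}

We need the inequality of Heyde and Brown \cite{HB}, in the form given by Haeusler \cite{Hae}.

\begin{thmA}
There is an absolute constant $C$ such that every finite martingale difference sequence $(X_n,\mathcal F_n)$ satisfies
$$
\Delta\Big(\sum_nX_n\Big)\le C\Big(\sum_n\EE X_n^4+\EE\Big(\sum_n\EE(X_n^2\mid\mathcal F_{n-1})-1\Big)^2\Big)^{1/5}.
$$
\end{thmA}

The differences $X_n^2-\EE(X_n^2\mid\mathcal F_{n-1})$ are orthogonal, with second moments at most $\EE X_n^4$. So we may replace $\EE(X_n^2\mid\mathcal F_{n-1})$ by $X_n^2$ in Theorem A, after changing $C$.

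Let $\cG$ be the $\sigma$-field generated by the coordinates $2,\dots,s$ of $Y$, and in Case II also by those of $T$.

\begin{lemma}\label{L11}
In each of the three cases,
$$
\EE\sup_w\big|\PP(D<w\sigma\mid\cG)-\Phi(w)\big|\ll\eta^{1/5}.
$$
\end{lemma}

\begin{proof}
Take $p=2$ in \S4, and write $F=\sum_{n\ge0}\DD_n$, where $\DD_n$ collects the terms of level $n$. The sum is finite, and each $\DD_n$ is real because $c_{-\tau}=\overline{c_\tau}$. In the first coordinate, a term of level $n\ge1$ depends only on the digits in positions $1,\dots,n$, and it contains a nontrivial character of those in position $n$. Hence, conditionally on $\cG$, the variables $X_n=\DD_n/\sigma$, $n\ge1$, are martingale differences.

By Lemma~\ref{L7} and \eqref{e10}, $\EE\DD_n^2\ll\eta\sigma^2$ for all $n\ge0$. Put
$$
Z=D/\sigma-\sum_{n\ge1}X_n=(D-F+\DD_0)/\sigma .
$$
Lemma~\ref{L10} gives $\EE Z^2\ll\eta$. Also
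\begin{equation}\label{e14}
\EE D^2=\sigma^2(1+O(\eta)),
\end{equation}
by the definition of $\sigma$ in Case II, and by \eqref{e9} and \eqref{e10} in the other cases. Therefore $\sum\EE X_n^2=1+O(\eta^{1/2})$. By Parseval's identity, both $\sum\operatorname{Var}(X_n^2)$ and $\operatorname{Var}(\sum X_n^2)$ are at most $\cE(\cS)/\sigma^4$. So Lemma~\ref{L9} yields
$$
\sum_n\EE X_n^4+\EE\Big(\sum_nX_n^2-1\Big)^2\ll\eta .
$$
Apply Theorem A conditionally on $\cG$, and then Jensen's inequality. This proves the assertion with $\sum X_n$ in place of $D/\sigma$. Finally, for any $W$ and $\epsilon>0$ we have $\Delta(W+Z)\le\Delta(W)+\epsilon+\PP(|Z|>\epsilon)$. Used conditionally with $\epsilon=\eta^{1/3}$, this shows that adding $Z$ costs $O(\eta^{1/3})$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}]
The bounds for $\Delta$ are trivial unless $\eta$ is small. Lemma~\ref{L11} gives $\Delta(D/\sigma)\ll\eta^{1/5}$. By \eqref{e14}, replacing $\sigma$ with $\|D\|_2$ changes $\Delta$ by $O(\eta)$. Cases I and II now give Theorem~\ref{T1}, and Case III gives the first assertion of Theorem~\ref{T3}.

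By Lemma~\ref{L10}, the variables $D/\sigma$ are bounded in every $L_p$. So $|D/\sigma|^p$ is uniformly integrable for each $p>0$, and $\EE|D/\sigma|^p\to\chi_p$ as $\eta\to0$. This proves Theorem~\ref{T2} and the rest of Theorem~\ref{T3}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
Let $(x_j)$ be Sobol's digital $(t_0,s-1)$-sequence, with the coordinates ordered so that the last one is van der Corput's sequence. Here $t_0$ depends only on $s$, and $t_0=0$ for $s\le3$. For $n\ge t_0$, the set $\cR_n=(x_j,j/2^n)_{j<2^n}$ is a digital $(t_0,n,s)$-net with zero shift (see \cite[Chapter 4]{Ni}).

In base $2$, the integral $\int_0^1J_k$ equals $2^{-a-1}$ if the row $k$ has length $a$ and at most one nonzero digit. For all other rows it is zero. Also $S(k)\in\{0,2^n\}$. So every dual vector makes a nonnegative contribution to the mean of the discrepancy. For $1\le a\le n$, the $a$th digit of coordinate $s-1$ equals the $(n+1-a)$th digit of coordinate $s$. This gives $n$ dual vectors, each contributing $2^{-s-1}$. Hence
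\begin{equation}\label{e15}
\EE D(\cR_n,Y)\ge2^{-s-1}n .
\end{equation}
For $s\ge3$ the same bound holds for the projection $\cR_n'$ of $\cR_n$ onto the last $s-1$ coordinates.

\medskip
(i) Take $\cP_m=\cR_m$. For $s\le3$, \eqref{e9} gives $D_2(\cP_m)\ll m$. By \eqref{e15}, the mean of $D(\cP_m,Y)/D_2(\cP_m)$ is bounded away from zero. Its second moment is $1$, so no weak limit has mean zero.

\medskip
(ii) Now the constants may depend on $c$. Let $u$ be the largest integer with $4^{t_0+u}\le cm$, let $n=m-u$, and put
$$
\cP_m=\big\{\big(2^{-u}(a+\xi_1),\xi_2,\dots,\xi_s\big):\ 0\le a<2^u,\ (\xi_1,\dots,\xi_s)\in\cR_n\big\}.
$$
Thus $u$ free digits are inserted at the beginning of the first coordinate. It follows from Definition 1 that $\cP_m$ is a digital $(t_0+u,m,s)$-net.

Write $2^uy_1=j+z$, with $j$ an integer and $0\le z<1$, and let $Y'=(y_2,\dots,y_s)$. The variables $j$, $z$, $Y'$ are independent and uniform, and
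$$
D(\cP_m,Y)=j\,D(\cR_n',Y')+D(\cR_n,(z,Y')).
$$
A digital shift only permutes the values of the inserted digits. So the same identity holds for $\cP_m\oplus T$, with a uniformly shifted copy of $\cR_n$ on the right. We treat the shifted setting ($s\ge2$) and the unshifted setting ($s\ge4$) together.

Divide the identity by $\cM_2(\cR_n)\asymp m^{(s-1)/2}$, and write the right side as $X+W$. Since $2^u\asymp m^{1/2}$, the variable $X$ is bounded in $L_2$. This follows from \eqref{e9} if $s\ge3$. If $s=2$, the discrepancy of any shift of $\cR_n'$ is at most $1$ in modulus, so $X$ is even uniformly bounded.

The variable $X$ is determined by $j$ and $\cG$. So Lemma~\ref{L11}, applied to $\cR_n$, gives
$$
\EE e^{{\rm i}\zeta(X+W)}-e^{-\zeta^2/2}\,\EE e^{{\rm i}\zeta X}\to0\qquad(\zeta\in\mathbb R).
$$
Suppose that $(X+W)/\|X+W\|_2$ tends to $\cN(0,1)$ along a subsequence. Passing to a further subsequence, we may assume that $\|X+W\|_2\to\varsigma$ and that $X$ has a weak limit. This limit has characteristic function $e^{-(\varsigma^2-1)\zeta^2/2}$, so it is a centred normal law, possibly degenerate. We rule this out.
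\begin{itemize}
\item Let $s=2$. The discrepancy of a shift of $\cR'_n$ has modulus at least $\|2^ny_2\|$. So $X$ is uniformly bounded and $\EE X^2\gg1$, which is incompatible with a centred normal limit.
\item Let $s=4$, without a shift. Then $\EE X\gg1$, by \eqref{e15} for $\cR_n'$. So the limit is not centred.
\item In all remaining cases Theorem~\ref{T2} applies to $\cR_n'$. Thus $X$ is bounded in $L_6$ and $\EE X^2\gg1$. Since $\EE j^4/(\EE j^2)^2\to9/5$, we get $\EE X^4/(\EE X^2)^2\to27/5$. A centred normal limit would require the value $3$.
\end{itemize}
This contradiction proves the theorem.
\end{proof}

\end{document}
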